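\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sign}{sign}

\title[Littlewood's problem for decaying forces]{Littlewood's boundedness problem \\ for restoring forces that vanish at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The periodically forced oscillator $\ddot x+g(x)=p(t)$ is studied when the force $g$ is odd and decays like $x^{-a}$. It is proved that the boundedness of its solutions changes at the exponent $a=\sqrt2-1$. Below this value, all solutions are bounded for every smooth forcing of zero mean. Above it, every non-zero continuous forcing produces unbounded solutions, and for $a<1$ the fastest growth of their amplitude is of order $t^{2/(3-a^2)}$. At the critical exponent the answer depends on the size of the forcing, through an explicit limit map at infinity which, for a sinusoidal forcing, is the square of the Chirikov standard map. In particular, the equation $\ddot x+x/(1+x^2)=\varepsilon\sin t$ has unbounded solutions for every $\varepsilon\ne0$.
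\end{abstract}

\maketitle

\section{Introduction and main results}\label{se:1}

A periodic force can give some energy to an undamped oscillator at each swing, and it is an old question whether these contributions can pile up without limit. For the equation
\begin{equation}\label{eq:main}
\ddot x+g(x)=p(t),
\end{equation}
Littlewood \cite[Problem 29]{Lit68} asked which conditions on the force $g$ and on the periodic function $p$ make all solutions bounded. Even for forces that behave like a power of $x$ at infinity, the answer has been known only for part of the exponents.

\medskip

For superlinear forces, boundedness was proved by Morris \cite{Mor76} in the cubic case and extended in \cite{DZ87,Lev91}. For forces of linear growth the answer depends on resonances with the forcing, see \cite{AO98,Ort96} and the recent work \cite{LL26}. Sublinear forces growing like $x^\alpha$, with $0<\alpha<1$, again give bounded solutions under smooth forcing, see \cite{KY99,Liu01}. Following a question of Ortega, boundedness results have also been obtained for forces with non-zero limits at infinity, such as $\arctan x$ and $\sign x$, see \cite{NS23,SSV24,Wan06}. Away from resonance, the classical examples with unbounded solutions use a force with carefully placed oscillations \cite{Lev92,Lit66}, or a discontinuous time-dependent coefficient \cite{LY97}.

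\medskip

Here we deal with the remaining exponents, those for which the force tends to zero. To the best of our knowledge, neither boundedness nor unboundedness was known when such a force still confines the free oscillator. The above results might suggest that boundedness lasts as long as the potential is regular and tends to infinity. We show that it lasts for potentials $|x|^\gamma$ down to $\gamma=2-\sqrt2$, and no further.

\medskip

The closest results that we know concern a ball that bounces on a moving wall in a potential $x^\gamma$, see Dolgopyat \cite{Dol08} and De Simoi \cite{DeS09}. There the borderline is $\gamma=1$, and an impact at speed $w$ changes the energy by an amount of order $w$. In \eqref{eq:main} there are no impacts, and the change of energy in one swing tends to zero. The instability comes from the growing sensitivity of the period to such small changes.

\medskip

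Throughout the paper $g\in C^\infty(\R)$ is odd, and there are constants $a>0$ and $c>0$ such that, as $x\to+\infty$,
\begin{equation}\label{eq:hyp}
x^a g(x)\to c,\qquad g^{(j)}(x)=O(x^{-a-j})\quad\text{for all } j\ge1.
\end{equation}
We write $V(x)=\int_0^x g$ and $\gamma=1-a$. Thus $V(x)\sim c|x|^\gamma/\gamma$ for $a<1$, and $V(x)\sim c\log|x|$ for $a=1$. The forcing $p$ is continuous and, after a scaling of time, $2\pi$-periodic. Since $g$ is bounded, solutions are defined on $\R$. A solution is \emph{bounded} if $\sup_{\R}(|x|+|\dot x|)<\infty$, and it is \emph{escaping} if $|x|+|\dot x|\to\infty$ as $t\to+\infty$.

\begin{theorem}\label{thm:1}
Assume that $a\ne\sqrt2-1$ and that $p$ is of class $C^\infty$ and not identically zero. Then all solutions of \eqref{eq:main} are bounded if and only if $p$ has zero mean and $a<\sqrt2-1$.
\end{theorem}

Unbounded solutions are easy to find when the mean is not zero or when $a>1$. In the other unstable cases we have a more precise result, which does not need a smooth forcing. We write $A\asymp B$ when $A/B$ lies between two positive constants.

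\begin{theorem}\label{thm:2}
Assume that $\sqrt2-1<a\le1$ and that $p$ is continuous, has zero mean and is not identically zero.
\begin{enumerate}[(a)]
\item Equation \eqref{eq:main} has an escaping solution.
\item If $a<1$, then every solution satisfies $x(t)=O(t^{2/(3-a^2)})$ as $t\to+\infty$, and there is an escaping solution with $\max_{[0,t]}|x|\asymp t^{2/(3-a^2)}$.
\end{enumerate}
\end{theorem}

Some notation is needed for the critical exponent. For $0<a\le1$ and $p$ of zero mean, let $f$ be the periodic function of zero mean with $\ddot f=p$, and put
\begin{equation}\label{eq:Phi}
\Phi(t)=\int_0^\infty \frac{\dot f(t+u)-\dot f(t-u)}{u^a}\,du .
\end{equation}
For $a<1$ we also put
\begin{equation}\label{eq:Kstar}
K_*=\frac{c\,(1+a)}{2^{(1+a)/2}\,\gamma^2}\Big(\frac{\gamma}{c}\Big)^{1/\gamma}B\Big(\frac1\gamma,\frac12\Big),
\end{equation}
where $B$ is the Euler Beta function. Given $K_\infty\ge0$, we define on the cylinder $(\R/2\pi\Z)\times\R$ the maps
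\begin{equation}\label{eq:S}
S_\pm(\theta,\tau)=\big(\theta+\tau\pm K_\infty\Phi(\theta),\ \tau\pm K_\infty\Phi(\theta)\big),\qquad S=S_-\circ S_+ .
\end{equation}
An \emph{invariant circle} will always be an invariant Jordan curve that goes around the cylinder. For a map $(\theta,\tau)\mapsto(\theta_1,\tau_1)$, we call it a \emph{KAM circle} if it is a $C^\infty$ graph over $\theta$, along which $\partial\theta_1/\partial\tau\ne0$, and on which the map is $C^\infty$ conjugate to a Diophantine rotation.

\begin{theorem}\label{thm:3}
Assume that $a=\sqrt2-1$ and that $p$ is of class $C^\infty$ with zero mean. Let $S$ be the map \eqref{eq:S} with $K_\infty=K_*$.
\begin{enumerate}[(a)]
\item If $S$ has a KAM circle, then all solutions of \eqref{eq:main} are bounded.
\item If $S$ has no invariant circle, then \eqref{eq:main} has an escaping solution.
\item If $p\not\equiv0$ is replaced by $\varepsilon p$, then all solutions are bounded for small $|\varepsilon|$, and there is an escaping solution for large $|\varepsilon|$.
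\end{enumerate}
\end{theorem}

For smooth forcings, the only case left undecided is therefore the one in which $a=\sqrt2-1$ and $S$ has invariant circles, none of them a KAM circle.

\medskip

The proofs split a large oscillation into two half-return maps and expand each of them in the reciprocal of the crossing speed, without compactifying the equation, as is done in \cite{FPTT20} for piecewise linear systems. A crossing of the origin at speed $w$ changes the energy by an amount of order $w^{-a}$. For $a<1$, this shifts the time of the next crossing by an amount of order
\[
w^{(a^2+2a-1)/(1-a)},
\]
and $\sqrt2-1$ is the positive root of the numerator. This shift plays the role of the stochasticity parameter of Chirikov \cite{Chi79}.

\medskip

The rest of the paper is organized in six sections. Section~\ref{se:2} contains the estimates for the free oscillator and describes the large oscillations. The half-return maps are computed in Section~\ref{se:3}. Theorem~\ref{thm:2} is proved in Section~\ref{se:4}, Theorem~\ref{thm:1} in Section~\ref{se:5}, and Theorem~\ref{thm:3} in Section~\ref{se:6}. In Section~\ref{se:7} the results are applied to an analytic family with sinusoidal forcing.

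\section{About the free oscillator and the moving frame}\label{se:2}

Unless otherwise stated, from now on $0<a\le1$ and $p$ has zero mean. Constants denoted by $C$ may depend on $g$ and $p$. By \eqref{eq:hyp}, the functions $u\mapsto X^ag(Xu)$ are bounded in $C^2[1,2]$ and tend to $cu^{-a}$ as $X\to\infty$. Hence they converge in $C^1$, and
\begin{equation}\label{eq:gprime}
xg'(x)=(-a+o(1))\,g(x)\quad\text{as }x\to+\infty.
\end{equation}
We fix $x_0>0$ such that $3c/4\le x^ag(x)\le 5c/4$ for $x\ge x_0$.

For a large energy $E$, let $X=X(E)$ be the positive solution of $V(X)=E$, and define
\[
b=\sqrt{Xg(X)},\qquad T=\sqrt2\int_0^X\frac{dz}{\sqrt{E-V(z)}},\qquad \kappa=c\,(2E)^{-a/2},\qquad K=\kappa\,T',
\]
all of them as functions of $E$. Here $T$ is half the period of the free oscillation. Note that $b^2\sim\gamma E$ for $a<1$, while $b^2\to c$ for $a=1$.

\begin{lemma}\label{lem:free}
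As $E\to\infty$ we have
\begin{equation}\label{eq:T}
T\asymp \frac Xb,\qquad T'=\Big(\frac{1+a}{2}+o(1)\Big)\frac{T}{b^2}.
\end{equation}
The limit $K_\infty=\lim_{E\to\infty}K(E)$ equals $0$, $K_*$ or $+\infty$, according as $a$ is smaller than, equal to or greater than $\sqrt2-1$. Moreover, $T'$ and $\kappa$ change by a factor $1+o(1)$ when $E$ changes by $o(1)$.
\end{lemma}

\begin{proof}
Since $g\ge g(X)/2$ on $[x_0,X]$ and $V$ is bounded on $[0,x_0]$, for large $E$ we have
\begin{equation}\label{eq:low}
E-V(z)\ge\tfrac18\, b^2(1-z/X),\qquad 0\le z\le X.
\end{equation}
Also $E-V\le Cb^2$ on $[X/2,X]$. These inequalities give $T\asymp X/b$.

Differentiating $T=\sqrt2\,X\int_0^1(V(X)-V(Xu))^{-1/2}du$, we get
\[
X\frac{dT}{dX}=T-\frac{\sqrt2}{2}\int_0^X\frac{Q(z)\,dz}{\sqrt{E-V(z)}},\qquad
Q(z)=\frac{\int_z^X(g+xg')\,dx}{\int_z^X g\,dx}.
\]
By \eqref{eq:gprime} and $V(X)\to\infty$, the quotient $Q$ tends to $1-a$ uniformly in $z\in[0,X)$. As $d\log X/dE=b^{-2}$, the second formula in \eqref{eq:T} follows. In particular $\log X$ and $\log T$ have bounded derivatives, and this gives the last assertion.

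If $a=1$, then $E\sim c\log X$ and $K\asymp XE^{-1/2}\to\infty$. If $a<1$, then $X\sim(\gamma E/c)^{1/\gamma}$ and, by \eqref{eq:low} and dominated convergence,
\[
T\sim\frac{\sqrt2\,X}{\sqrt E}\int_0^1\frac{du}{\sqrt{1-u^\gamma}}=\frac{\sqrt2\,X}{\gamma\sqrt E}\,B\Big(\frac1\gamma,\frac12\Big).
\]
Substituting in \eqref{eq:T} we obtain $K\sim K_*E^{(a^2+2a-1)/(2\gamma)}$.
\end{proof}

We now pass to the frame that moves with the forcing, known in atomic physics as the Kramers--Henneberger frame \cite{Hen68}. With $z=x-f(t)$, equation \eqref{eq:main} becomes
\begin{equation}\label{eq:z}
\dot z=y,\qquad \dot y=-g(z+f(t)).
\end{equation}
We will use two energies,
\[
h=\tfrac12y^2+V(z),\qquad H=\tfrac12y^2+V(z+f(t)).
\]
The first one varies little far from the origin, and the second one during a fast passage near it. More precisely, with $\langle z\rangle=1+|z|$, we have $|H-h|\le C\langle z\rangle^{-a}$ and, along any solution while $y\neq0$,
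\begin{equation}\label{eq:energies}
\Big|\frac{dh}{dz}\Big|=|g(z)-g(z+f)|\le C\langle z\rangle^{-1-a},\qquad \dot H=g(z+f)\dot f .
\end{equation}

A \emph{turning point} of a solution is a zero of $y$, and a \emph{swing} is a maximal interval of time on which $y\ne0$. The \emph{direction} $\sigma=\pm1$ of a swing is the sign of $y$ on it.

\begin{lemma}\label{lem:swing}
Along any swing, $h$ varies by at most a fixed constant. If $h$ is large enough, then the swing is bounded, it contains exactly one zero of $z$, and its ends are turning points with $\dot y\ne0$ on opposite sides of the origin.
\end{lemma}

\begin{proof}
The first claim holds because the bound in \eqref{eq:energies} is integrable on $\R$. It implies that $z$ is bounded on the swing and that, for large $h$, the speed $y$ can be small only where $|z|$ is large. There $\dot y$ has the sign of $-z$ and is bounded away from zero along the swing. If the swing were unbounded, then $z$ would have a limit and, as $\dot y$ is bounded, $y$ would tend to zero. This contradicts the previous sentence. Finally, the sign of $\dot y$ shows that $z$ is negative at its minimum and positive at its maximum.
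\end{proof}

Such swings will be called \emph{large}. We describe a turning point by its time $s$ and its energy $E=V(z)$. The large swings of direction $\sigma$ then define the \emph{half-return map}
\[
P_\sigma:(s_0,E_0)\mapsto(s_1,E_1)
\]
from the initial turning point to the final one. By Lemma~\ref{lem:swing}, both $P_\sigma$ and its inverse are defined and continuous for all large energies, and they are smooth when $p$ is. They commute with the translation of $s$ by $2\pi$. The full return map is $P=P_-\circ P_+$.

\section{The half-return maps at high energy}\label{se:3}

An integration by parts shows that the part $u\ge L$ of the integral \eqref{eq:Phi} is $O(L^{-a})$, uniformly in $t$. Thus $\Phi$ is continuous and its Fourier coefficients can be computed under the integral sign. They are
\begin{equation}\label{eq:Fourier}
\widehat\Phi_0=0,\qquad \widehat\Phi_j=2\mu\,|j|^{a-2}\,\widehat p_j\quad(j\ne0),\qquad \mu=\int_0^\infty\frac{\sin u}{u^a}\,du>0 .
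\end{equation}
Consequently, $\Phi$ takes both signs whenever $p\not\equiv0$.

\begin{proposition}\label{prop:half}
Consider a large swing of direction $\sigma$ from $(s_0,E_0)$ to $(s_1,E_1)$, and let $t_*$ be the time at which $z=0$. As $E_0\to\infty$, uniformly in $s_0$,
\begin{gather}
t_*-s_0=\tfrac12T(E_0)+O(1/b(E_0)),\qquad s_1-t_*=\tfrac12T(E_1)+O(1/b(E_1)),\label{eq:time}\\
E_1-E_0=\sigma\,\kappa(E_0)\big(\Phi(t_*)+o(1)\big).\label{eq:kick}
\end{gather}
\end{proposition}

\begin{proof}
The change $(x,p)\mapsto(-x,-p)$ reverses the signs of $\sigma$ and $\Phi$, so we can take $\sigma=1$.

\medskip

We start with the second formula in \eqref{eq:time}; the proof of the first one is identical. Write $E=E_1$. On $0\le z\le X$ we have $y^2/2=E-V(z)+\rho(z)$ where, by \eqref{eq:energies},
\[
|\rho(z)|\le C\int_z^X\langle u\rangle^{-1-a}du .
\]
This gives $|\rho|\le(E-V)/2$ for large $E$. Indeed, for $z$ above a fixed constant we can use $u^{-1-a}=o(g(u))$, and below that constant both $\rho$ and $V$ are bounded. Since $s_1-t_*=\int_0^X dz/y$, it follows that
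\[
\big|s_1-t_*-\tfrac12T\big|\le C\int_0^X\frac{|\rho(z)|\,dz}{(E-V(z))^{3/2}} .
\]
On $[X/2,X]$ we have $|\rho|\le C(E-V)/X$, and this part of the integral is $O(T/X)$. On $[x_0,X/2]$ we have $|\rho|\le Cg=CV'$, and this part is $O((E-V(X/2))^{-1/2})$. The part over $[0,x_0]$ is $O(E^{-3/2})$. By \eqref{eq:T} and \eqref{eq:low}, the three are $O(1/b)$.

\medskip

To prove \eqref{eq:kick}, let $w=y(t_*)$ be the crossing speed, so that $w^2=2E_0+O(1)$. Fix $L\ge1$. As $\dot y$ is bounded,
\begin{equation}\label{eq:straight}
y(t_*+u)=w+O(|u|),\qquad z(t_*+u)=wu+O(u^2).
\end{equation}
Hence, for large $w$, the times $t_*\pm L$ belong to the swing and $|z|\ge wL/2$ at both of them. By \eqref{eq:energies} and the bound for $H-h$, the values of $H$ at $t_*-L$ and $t_*+L$ differ from $E_0$ and $E_1$, respectively, by at most $C(wL)^{-a}$. Therefore
\begin{equation}\label{eq:kick1}
\Big|E_1-E_0-\int_{-L}^{L}g(x(t_*+u))\,\dot f(t_*+u)\,du\Big|\le C(wL)^{-a},
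\end{equation}
with $C$ independent of $L$.

We let $w\to\infty$ with $L$ fixed. By \eqref{eq:straight}, $\dot x=w+O(1)$ on this interval and $x(t_*\pm L)=\pm wL+O(1)$. Since $V$ is even and $g$ vanishes at infinity,
\[
w\int_{-L}^Lg(x)\,du=V(x(t_*+L))-V(x(t_*-L))+O\Big(\int_{-L}^L|g(x)|\,du\Big)=o(1).
\]
Thus we may replace $\dot f(t_*+u)$ in \eqref{eq:kick1} by $\dot f(t_*+u)-\dot f(t_*)$, which is $O(|u|)$, at the cost of an error $o(w^{-1})$. The function $w^ag(x(t_*+u))$ is bounded by $C|u|^{-a}$, and it tends to $c\sign(u)|u|^{-a}$ for $u\ne0$, uniformly in $t_*$. By dominated convergence, $w^a$ times the integral in \eqref{eq:kick1} is
\[
c\int_0^L\frac{\dot f(t_*+u)-\dot f(t_*-u)}{u^a}\,du+o(1),
\]
uniformly in $t_*$. Since $L$ is arbitrary and $cw^{-a}\sim\kappa(E_0)$, we obtain \eqref{eq:kick}.
\end{proof}

\section{Escaping solutions and their growth}\label{se:4}

When $K$ is large, a very small change of energy is enough to give the next crossing any prescribed phase. We exploit this with nested intervals, a familiar device for maps with strong shear; compare \cite{DeS09}.

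\begin{proposition}\label{prop:escape}
Let $\eta>0$ satisfy $\max\Phi\ge2\eta$ and $\min\Phi\le-2\eta$, and assume that $\eta K_\infty>100$. Then \eqref{eq:z} has a solution whose consecutive turning points $(s_n,E_n)$, $n\ge0$, are joined by large swings and satisfy
\begin{equation}\label{eq:gain}
\tfrac12\eta\,\kappa(E_n)\le E_{n+1}-E_n\le3\eta\,\kappa(E_n).
\end{equation}
This solution is escaping.
\end{proposition}

\begin{proof}
Fix a large energy $E_0$ and consider the solutions that have a minimum of $z$ with energy $E_0$, parametrized by its time $s_0\in\R$. Let $t_n$ be the zero of $z$ between $s_n$ and $s_{n+1}$, and let $\sigma_n=(-1)^n$ be the direction of that swing. While the swings are large, $t_n$ and $E_n$ are continuous functions of $s_0$, and \eqref{eq:time} gives
\begin{equation}\label{eq:d}
|t_{n+1}-t_n-T(E_{n+1})|\le d
\end{equation}
for a constant $d\ge1$. If $a<1$, then $b\to\infty$ and we can take $d=1$. If $a=1$, then $K_\infty=\infty$. In both cases we may assume that $\eta K(E)\ge100\,d$ for $E\ge E_0$.

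For $\sigma=\pm1$ choose a compact interval $J_\sigma$, of length at most $2\pi$, whose image under $\sigma\Phi$ is exactly $[\eta,2\eta]$. We construct compact intervals of parameters $I_0\supset I_1\supset\cdots$ such that, with $m_n=\min_{I_n}E_n$,
\begin{equation}\label{eq:ind}
m_n\ge E_0,\qquad t_n(I_n)=J_{\sigma_n}+2\pi j_n\ \ (j_n\in\Z),\qquad \osc_{I_n}E_n\le\tfrac14\eta\,\kappa(m_n).
\end{equation}
Here $\osc$ is the maximum minus the minimum. The interval $I_0$ exists because $t_0-s_0$ is bounded.

Suppose that $I_n$ is given. On it, $E_n$ and $E_{n+1}$ are $m_n+O(\kappa(m_n))$. By Lemma~\ref{lem:free}, on this range of energies $\kappa$ and $T'$ agree with their values at $m_n$ up to a factor that is as close to $1$ as we wish, if $E_0$ is large. The function $\sigma_n\Phi(t_n)$ takes on $I_n$ exactly the values in $[\eta,2\eta]$. Hence \eqref{eq:kick} yields \eqref{eq:gain} on $I_n$, and together with \eqref{eq:ind} it gives $\osc_{I_n}E_{n+1}\ge\eta\kappa(m_n)/2$. Then \eqref{eq:d} implies that
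\[
\osc_{I_n}t_{n+1}\ge\tfrac13\eta K(m_n)-2\pi-2d>4\pi .
\]
So there is a compact subinterval $I_{n+1}$ that $t_{n+1}$ maps onto $J_{\sigma_{n+1}}+2\pi j_{n+1}$ for some integer $j_{n+1}$. Using \eqref{eq:d} again, the oscillation of $T(E_{n+1})$ on $I_{n+1}$ is at most $4\pi+2d\le15d$. Therefore
\[
\osc_{I_{n+1}}E_{n+1}\le\frac{16\,d}{T'(m_n)}\le\frac{16}{100}\,\eta\,\kappa(m_n)\le\tfrac14\eta\,\kappa(m_{n+1}),
\]
which completes the induction.

Any parameter in $\bigcap I_n$ gives a solution satisfying \eqref{eq:gain} for all $n$. Its energies $E_n$ increase and cannot have a finite limit. By Lemma~\ref{lem:swing}, $h\to\infty$ along it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By \eqref{eq:Fourier} the function $\Phi$ takes both signs, and $K_\infty=\infty$ by Lemma~\ref{lem:free}. Statement (a) follows from Proposition~\ref{prop:escape}.

Let $a<1$ and put $\nu=(3-a^2)/(2\gamma)$. Then $E^{\nu-1}\kappa(E)\asymp T(E)$ and $X^{(3-a^2)/2}\asymp E^\nu$. By Proposition~\ref{prop:half}, every swing above a fixed energy satisfies
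\[
|E_1^\nu-E_0^\nu|\le C(s_1-s_0).
\]
Take any solution and a time $t>0$ at which $h$ is large. We add this inequality over the preceding swings, going backwards until we pass time $0$ or the energy drops to the fixed level. We get $h(t)^\nu\le C(1+t)$, with a constant that depends on the solution. This is the upper bound in (b).

For the solution of Proposition~\ref{prop:escape} we have $E_{n+1}^\nu-E_n^\nu\asymp s_{n+1}-s_n$. Hence, for large $n$, $E_n^\nu\asymp s_n\asymp s_{n+1}$ and $|x(s_n)|\asymp s_n^{2/(3-a^2)}$, which is the lower bound.
\end{proof}

\section{Invariant circles near infinity}\label{se:5}

In this section and the next one, $a\le\sqrt2-1$ and $p$ is smooth, so that $K_\infty$ is finite and $\Phi$ is smooth. For the turning points we use the coordinates
\[
\tau=T(E),\qquad \theta=s+\tfrac12T(E).
\]

\begin{proposition}\label{prop:smooth}
In the coordinates $(\theta,\tau)$, the difference $P_\sigma-S_\sigma$ and each of its derivatives tend to zero as $\tau\to\infty$, uniformly in $\theta$.
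\end{proposition}

\begin{proof}
Since $b\to\infty$, Proposition~\ref{prop:half} and Lemma~\ref{lem:free} give
\[
\theta_0=t_*+o(1),\qquad \theta_1=t_*+\tau_1+o(1),\qquad \tau_1=\tau_0+\sigma K_\infty\Phi(t_*)+o(1).
\]
Thus $P_\sigma-S_\sigma\to0$ uniformly. By interpolation, it suffices to show that each derivative of $P_\sigma$ is bounded for large $\tau$. We take $\sigma=1$ and proceed in three steps. As in \cite{Lev91}, an angle will replace time as the independent variable.

\medskip

In the first step we merge the two energies. Fix a large number $w$, and put $X=X(w^2/2)$ and $\Lambda=X/w$. All the bounds below are uniform in $w$. By Lemma~\ref{lem:free},
\begin{equation}\label{eq:scales}
X^{\gamma}\asymp w^2,\qquad \Lambda\to\infty,\qquad Xw^{-3-a}\asymp K(w^2/2)\le C .
\end{equation}
Take a smooth function $\chi$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$, and define
\[
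e=w^{-2}\big(h+\chi(z/w)(H-h)\big).
\]
At a turning point with $E\asymp w^2$ we have $|z|>2w$, so that $e=E/w^2$. Along solutions $w^2\dot e=N$, where
\[
N=(1-\chi)\,y\,\big(g(z)-g(z+f)\big)+\chi\,g(z+f)\dot f+\frac yw\,\chi'\,\big(V(z+f)-V(z)\big),
\]
and $\chi$, $\chi'$ are evaluated at $z/w$.

\medskip

In the second step we put $z=Xr\sin\varphi$ and $y=wr\cos\varphi$. The swing goes from $\varphi=-\pi/2$ to $\varphi=\pi/2$, and
\[
\frac{dt}{d\varphi}=\Lambda A,\qquad \frac{de}{d\varphi}=\Lambda w^{-2}AN,\qquad A=\frac{w^2r^2}{y^2+z\,g(z+f)} .
\]
Let $r$ vary in a fixed compact subinterval of $(0,\infty)$. As $w\to\infty$, the function $e$ tends uniformly to $\frac12(r^2\cos^2\varphi+r^\gamma|\sin\varphi|^\gamma)$. Likewise, both $r\partial_re$ and $r^2/A$ tend uniformly to the positive function $r^2\cos^2\varphi+\frac\gamma2r^\gamma|\sin\varphi|^\gamma$. If the subinterval is wide enough, we can therefore solve for $r=r(e,\varphi,t)$ when $1/4\le e\le1$.

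For a positive function $m(\varphi)$, we write $\mathcal O(m)$ for a function such that it, and each of its derivatives with respect to $r$ and $t$, is bounded by a constant times $m$. No derivatives with respect to $\varphi$ are involved. Put $\zeta=1+X|\sin\varphi|$, so that $\zeta\asymp\langle z\rangle$. The operator $r\partial_r=z\partial_z+y\partial_y$ preserves the bounds in \eqref{eq:hyp}, and it leaves $\chi(z/w)$ bounded. Hence
\begin{equation}\label{eq:O}
e,\,A=\mathcal O(1),\qquad \partial_te,\,\partial_tA=\mathcal O(w^{-2}\zeta^{-a}),\qquad N=\mathcal O\big(\min\{\zeta^{-a},w\zeta^{-1-a}\}\big).
\end{equation}
For the last estimate, note that the first term of $N$ vanishes for $|z|\le w$ and the other two for $|z|\ge2w$. Since $\partial_re$ is bounded below and $\partial_tr=-\partial_te/\partial_re$, the estimates for $A$, $\partial_tA$ and $N$ remain true in the variables $(e,t)$ instead of $(r,t)$.

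\medskip

In the third step we rescale, by means of
\[
e=\frac12+\frac\lambda\Lambda,\qquad t=\vartheta+\Lambda\int_{-\pi/2}^{\varphi}A(\tfrac12,u,0)\,du ,
\]
where $A=A(e,\varphi,t)$. The equations become
\begin{equation}\label{eq:scaled}
\frac{d\vartheta}{d\varphi}=\Lambda\Big(A\big(\tfrac12+\tfrac\lambda\Lambda,\varphi,t\big)-A\big(\tfrac12,\varphi,0\big)\Big),\qquad
\frac{d\lambda}{d\varphi}=\Lambda^2w^{-2}AN .
\end{equation}
For $|\lambda|\le\Lambda/4$, the second right-hand side and its derivatives in $(\vartheta,\lambda)$ are bounded by multiples of $\Lambda^2w^{-2}\min\{\zeta^{-a},w\zeta^{-1-a}\}$. The integral of this function over $|\varphi|\le\pi/2$ is at most
\[
C\,\frac{\Lambda^2}{w^2X}\int_1^\infty\min\{\zeta^{-a},w\zeta^{-1-a}\}\,d\zeta\le C\,Xw^{-3-a},
\]
which is bounded by \eqref{eq:scales}. In particular, if $\lambda$ starts in a fixed bounded interval, then it stays in another one during the whole swing. For such $\lambda$, by \eqref{eq:O} and the periodicity in $t$, the first right-hand side and its derivatives are bounded by multiples of $1+\Lambda w^{-2}\zeta^{-a}$. The integral of this function is at most $\pi+C\Lambda w^{-2}X^{-a}\le\pi+C/w$.

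We apply Gronwall's inequality to the successive variational equations of \eqref{eq:scaled}. It follows that every derivative of the map $(s_0,\lambda_0)\mapsto(s_1,\lambda_1)$ is bounded, uniformly in $w$, for $\lambda_0$ in any fixed bounded interval.

At the turning points $E=w^2/2+w^2\lambda/\Lambda$. In the particular case $p=0$ we have $s_1-s_0=T(E_0)$, so all the derivatives of $\tau$ with respect to $\lambda$ are bounded. Moreover, $d\tau/d\lambda=w^2T'/\Lambda\asymp1$. Thus the change from $(s,\lambda)$ to $(\theta,\tau)$ and its inverse have bounded derivatives. Every large energy corresponds to $\lambda_0=0$ for some $w$, and the proof is complete.
\end{proof}

A map of the cylinder has the \emph{intersection property} if every smooth Jordan curve around the cylinder meets its image. We will use Moser's invariant curve theorem in the following standard form. It is the small twist theorem of \cite{Mos62}, applied in Birkhoff normal coordinates along the circle; see also \cite[Chapter IV]{Her83}.

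\begin{theorem}[Moser]\label{thm:Moser}
Let $\Gamma$ be a KAM circle of an area-preserving $C^\infty$ map, and let $\mathcal A$ be a compact annulus with $\Gamma$ in its interior. Then the map has an open neighborhood in $C^\infty(\mathcal A)$ in which every map with the intersection property has an invariant circle contained in $\mathcal A$.
\end{theorem}

\begin{proposition}\label{prop:bounded}
Assume that $S$ belongs to one of the neighborhoods provided by Theorem~\ref{thm:Moser}, as happens when $S$ itself has a KAM circle. Then all solutions of \eqref{eq:main} are bounded.
\end{proposition}

\begin{proof}
System \eqref{eq:z} is Hamiltonian with Hamiltonian $H$. Hence the integral of $y\,dz-H\,dt$ is the same over a closed curve of turning points and over its image under $P$, with time taken modulo $2\pi$. Since $y=0$ on both curves, $P$ preserves $\oint H\,ds$. At the turning points $H$ increases with $E$, so $(s,H)$ are coordinates for them. A curve around the cylinder disjoint from its image would bound with it a region of positive area in these coordinates, and the two integrals would differ. Thus $P$ has the intersection property.

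On the cylinder, $S$ commutes with the translation $Z(\theta,\tau)=(\theta,\tau+2\pi)$. By Proposition~\ref{prop:smooth}, $Z^{-n}PZ^n\to S$ in $C^\infty(\mathcal A)$. Therefore $P$ has an invariant circle $\Gamma_n\subset Z^n(\mathcal A)$ for every large $n$. The maps $P^{\pm1}$ are injective and change $\tau$ by a bounded amount, so they preserve the region above $\Gamma_n$.

By Lemma~\ref{lem:swing}, an unbounded solution has minima of $z$ with arbitrarily large energy. Then, for every large $n$, one of its minima lies above $\Gamma_n$, and hence so do all of them. This is impossible, because the circles $\Gamma_n$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
If $p$ has mean $\bar p\ne0$, we write $p=\bar p+\ddot f$, and then $\ddot z=\bar p-g(z+f)$. A solution that starts with $\dot z=0$ and $\bar pz$ large is unbounded.

Assume now that $\bar p=0$. If $a>1$, then $V$ is bounded and \eqref{eq:energies} still holds. Hence $y$ stays away from zero when it starts large enough, and the solution is unbounded. If $\sqrt2-1<a\le1$, we apply Theorem~\ref{thm:2}. Finally, if $a<\sqrt2-1$, then $K_\infty=0$ and $S(\theta,\tau)=(\theta+2\tau,\tau)$. This map has KAM circles, and Proposition~\ref{prop:bounded} applies.
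\end{proof}

\section{The critical exponent}\label{se:6}

It remains to produce an escaping solution from the absence of invariant circles for the limit map. We iterate graphs and keep only the upper envelope of each image. This is a variant of the trimming of curves used by Katznelson and Ornstein \cite{KO97}.

\begin{proposition}\label{prop:envelope}
If $S$ has no invariant circle, then $P$ has a forward orbit along which $\tau\to\infty$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:smooth} and \eqref{eq:S}, there is a level $\tau^0$ above which the following facts hold. The maps $P_\sigma^{\pm1}$ change $\tau$ by a bounded amount. When a point moves vertically upwards, its image under $P_\sigma$ moves to the right with slope between $1/2$ and $2$, and its image under $P_\sigma^{-1}$ moves to the left.

Let $\mathcal F$ be the set of $2\pi$-periodic upper semicontinuous functions $\psi$ such that $\psi(\theta)-2\theta$ is non-increasing. These functions are left continuous and satisfy $\sup\psi-\inf\psi\le4\pi$. The maximum of two of them belongs to $\mathcal F$. For $\psi\in\mathcal F$ with $\inf\psi-\tau^0$ large, we put $D(\psi)=\{\tau^0\le\tau\le\psi(\theta)\}$, a compact subset of the cylinder, and
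\[
(\mathcal G_\sigma\psi)(\theta)=\max\{\tau:(\theta,\tau)\in P_\sigma(D(\psi))\}.
\]
This function is upper semicontinuous, it differs from $\psi$ by a bounded amount, and it is monotone with respect to $\psi$. We claim that
\begin{equation}\label{eq:graph}
\operatorname{graph}(\mathcal G_\sigma\psi)\subset P_\sigma(\operatorname{graph}\psi),\qquad \mathcal G_\sigma\psi\in\mathcal F .
\end{equation}
Let $q$ be a point of the graph of $\mathcal G_\sigma\psi$. The preimages of the points just above $q$ lie above the graph of $\psi$, and they approach $P_\sigma^{-1}(q)\in D(\psi)$ from the left. By left continuity, $P_\sigma^{-1}(q)$ lies on that graph. Next, the vertical segment below $P_\sigma^{-1}(q)$ is mapped to a curve that leaves $q$ to the left with slope at most $2$, and $\mathcal G_\sigma\psi$ lies on or above this curve. Hence $\mathcal G_\sigma\psi-2\theta$ is non-increasing, and \eqref{eq:graph} is proved.

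\medskip

Take a large constant function $\psi_0$ and define
\[
\psi_{n+1}=\max\{\psi_0,\ \mathcal G_-\mathcal G_+\psi_n\}.
\]
This is a non-decreasing sequence in $\mathcal F$. Suppose first that it is unbounded for some choice of $\psi_0$. Then $\inf\psi_n\to\infty$, so that $\psi_{n+1}=\mathcal G_-\mathcal G_+\psi_n$ for $n\ge n_0$. By \eqref{eq:graph}, the closures $G_n$ of the graphs satisfy $G_{n+1}\subset P(G_n)$ for $n\ge n_0$. The sets
\[
\{q\in G_{n_0}: P^j(q)\in G_{n_0+j}\text{ for }0\le j\le n\}
\]
are then non-empty, compact and nested. Any common point has the required orbit.

\medskip

Suppose now that the sequence is bounded for every $\psi_0$. Let $D$ be the closure of $\bigcup_n\{\tau\le\psi_n(\theta)\}$. The map $P$ sends into $D$ all points of $D$ above a fixed level. In the covering plane, together with each of its points $(\theta',\tau')$, the set $D$ contains the cone
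\[
\{(\theta,\tau):\theta\le\theta',\ \tau\le\tau'-2(\theta'-\theta)\}.
\]
Thus its boundary lies in a strip of height $4\pi$ and, in suitably rotated axes, it is a graph with a fixed Lipschitz constant. We let $\psi_0\to\infty$ and bring these boundaries back to a fixed annulus by powers of $Z$. By the Arzel\`a--Ascoli theorem, a subsequence of the translated sets converges to a set $D_\infty$ of the same kind. Proposition~\ref{prop:smooth} gives $S(D_\infty)\subset D_\infty$.

Since $\Phi$ has zero mean, $S$ is exact area-preserving, and so $D_\infty\setminus S(D_\infty)$ has zero area. As $S(D_\infty)$ is closed and $D_\infty$ is the closure of its interior, the two sets coincide. The boundary of $D_\infty$ is then an invariant circle of $S$, against the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
By Lemma~\ref{lem:free} we have $K_\infty=K_*$. Statement (a) follows from Proposition~\ref{prop:bounded}, and statement (b) from Proposition~\ref{prop:envelope} and Lemma~\ref{lem:swing}. Replacing $p$ by $\varepsilon p$ multiplies $\Phi$ by $\varepsilon$. For small $|\varepsilon|$, the map $S$ lies in the neighborhood that Theorem~\ref{thm:Moser} provides for $(\theta,\tau)\mapsto(\theta+2\tau,\tau)$, so Proposition~\ref{prop:bounded} applies. For large $|\varepsilon|$, Proposition~\ref{prop:escape} applies with $\eta$ proportional to $|\varepsilon|$. This proves (c).
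\end{proof}

\section{An explicit example}\label{se:7}

The analytic family
\begin{equation}\label{eq:example}
\ddot x+\frac{x}{(1+x^2)^{(1+a)/2}}=\varepsilon\sin t,\qquad 0<a\le1,
\end{equation}
satisfies \eqref{eq:hyp} with $c=1$, and it has a global center for $\varepsilon=0$. For $a<\sqrt2-1$, all its solutions are bounded for every $\varepsilon$. For $a>\sqrt2-1$, it has an escaping solution for every $\varepsilon\ne0$. For instance, the fastest amplitudes grow like $t^{8/11}$ when $a=1/2$, and the value $a=1$ gives the rational equation quoted in the abstract.

\medskip

Let now $a=\sqrt2-1$ and, without loss of generality, $\varepsilon>0$. By \eqref{eq:Fourier} we have $K_*\Phi(\theta)=k\sin\theta$, where
\[
k=2\,\Gamma(1-a)\cos\Big(\frac{\pi a}{2}\Big)K_*\,\varepsilon\approx3.58\,\varepsilon .
\]
The involution $R(\theta,\tau)=(\theta+\pi,\tau)$ conjugates $S_+$ with $S_-$, so that $S=M^2$ with $M=R\circ S_+$. In the variable $v=\tau+\pi$, the map $M$ is the Chirikov standard map
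\[
v_1=v+k\sin\theta,\qquad \theta_1=\theta+v_1 .
\]

We can now use two computer-assisted theorems on this map. Figueras, Haro and Luque \cite{FHL17} proved that for $k=0.9716$ it has an analytic invariant circle on which it is analytically conjugate to the golden rotation. This circle is a Lipschitz graph by Birkhoff's theorem, see \cite[Chapter I]{Her83}, and hence an analytic one. The twist of $M^2$ is $2+k\cos\theta_1>0$, so it is a KAM circle of $S$.

On the other hand, MacKay and Percival \cite{MP85} proved that $M$ has no invariant circle for $k\ge63/64$. In that case, again by Birkhoff's theorem, $M$ has orbits going from $v<-L$ to $v>L$ for every $L$. The same is then true for $M^2$, and so $S$ has no invariant circle either.

\medskip

By Theorem~\ref{thm:3}, all solutions of \eqref{eq:example} at the critical exponent are bounded when $k=0.9716$, while there is an escaping solution whenever $k\ge63/64$. These two values of $k$ correspond approximately to the amplitudes $\varepsilon=0.271$ and $\varepsilon=0.275$.

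\end{document}
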